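# A short proof of the sharp-interface limit for inhomogeneous Cahn–Hilliard energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Wojtowytsch's compactness and Γ-convergence theorem for Cahn–Hilliard energies whose potential oscillates on a scale $\delta\ll\varepsilon$. The potential may be non-periodic, unbounded and sign-changing. Compactness and the lower bound follow from one inequality valid for every $H^1$ function. The upper bound follows from Fubini's theorem. No regularization, elliptic regularity, unfolding or cell problem is needed.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be bounded and open, and let $\delta=\delta_\varepsilon$ satisfy $\delta/\varepsilon\to0$. For $u\in H^1(\Omega)$ put
$$
F_\varepsilon(u)=\int_\Omega \frac\varepsilon2|\nabla u|^2+\frac{W_\delta(x,u)}\varepsilon\,dx,
\qquad
F^{\rm hom}_\varepsilon(u)=\int_\Omega \frac\varepsilon2|\nabla u|^2+\frac{W(u)}\varepsilon\,dx .
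$$
Both functionals are $+\infty$ outside $H^1(\Omega)$. The double well $W$ is the local average of $W_\delta$. The theorem in question says that both functionals Γ-converge to the same multiple of the perimeter.

### Known results and proofs

The homogeneous case is due to Modica and Mortola [MM, M]. Hagerty [H] treated periodic potentials with $\delta\ll\varepsilon^{3/2}$. Following Braides and Zeppieri [BZ], he replaced $W_\delta$ by $W$ using Poincaré's inequality on cells. The following works reach the full range $\delta\ll\varepsilon$.

* Cristoferi, Fonseca and Ganedi [CFG] treat periodic nonnegative potentials and vector-valued $u$. They use unfolding, slicing and an auxiliary cell problem.
* Morfe and Wagner [MW] treat potentials $\theta(x/\delta)W(u)$ together with an oscillating gradient term, using correctors and elliptic regularity. In random media they need a condition on the rate of $\delta/\varepsilon\to0$.
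* Cristoferi and Pignatelli [CP] simplify [CFG] and extend it to several scales. They unfold, use the energy bound to discard a set of measure $o(\varepsilon)$, and compare with the lowered potential $(W-\sigma)_+$. Their potentials are periodic, nonnegative and locally bounded. For compactness they assume a double-well minorant independent of $x$.
* Wojtowytsch [W] allows potentials that are non-periodic, unbounded, sign-changing, or identically zero on open sets.

To my knowledge, [W] contains the only proof in that generality. For the lower bound it replaces $u_\varepsilon$ by the minimizer of a penalized problem. It then applies $W^{2,p}$ estimates to the Euler–Lagrange equation on an intermediate scale, deduces Hölder continuity, and bounds the measure of the interfacial cells. For the upper bound it uses approximation by $C^2$ sets, tubular coordinates and estimates on the tails of the optimal profile.

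### What is new

We reprove the main theorem of [W, §3.2]. The whole proof is in Sections 3 and 4.

1. The lower bound and compactness both come from the inequality
$$
\int_\Omega W_\delta(x,u)\ \ge\ \int_\Omega (W(u)-\sigma)_+-\frac{C\delta^2}{\sigma}\int_\Omega|\nabla u|^2-C\delta .
$$
The lowered potential is the one in [CP], and comparison with cell averages is the idea of [BZ, H]. The new point is that Young's inequality and one case distinction give this estimate for every $H^1$ function with $|u|\le M$, with no a priori energy bound. It therefore also supplies the coercivity that voids and negative values of $W_\delta$ put in doubt.

2. The recovery sequence is found by averaging over the levels of a fixed $H^1$ function. This needs no geometry of hypersurfaces and no monotonicity of $W$ near the wells.

3. Read literally, the statement in [W] fails in three degenerate situations, involving extra wells or very rough boundaries. We state the provisos that exclude them, and show in the appendix that none can be omitted.

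The proof uses only the Sobolev chain rule, the Sobolev–Poincaré inequality and Rellich's theorem on balls, and lower semicontinuity of the total variation. The Modica–Mortola theorem is not assumed.

## 2. The theorem

Fix $K,M\ge1$, $R>0$, and an exponent $p\ge2$ with $p>d/2$. Write $T_M$ for truncation to $[-M,M]$ and $\langle u\rangle_A$ for the mean of $u$ over $A$. The following are the hypotheses of [W, §2.1], except that we omit the Lipschitz and monotonicity assumptions on $W$.

**(H1)** For each $\delta$, the set $\Omega$ is, up to a null set, a finite disjoint union of open *cells* $Q\subset\Omega$. They satisfy $\operatorname{diam}Q\le R\delta$ and
$$\int_Q|u-\langle u\rangle_Q|^2\le K\delta^2\int_Q|\nabla u|^2\qquad\text{for }u\in H^1(\Omega).$$
A *step function* is a function with values in $[-M,M]$ that is constant on each cell.

**(H2)** $W_\delta:\Omega\times\mathbb R\to\mathbb R$ is jointly measurable, and $W_\delta(x,s)\ge W_\delta(x,T_Ms)$. On $[-M,M]$, the function $W_\delta(x,\cdot)$ is $L_\delta(x)$-Lipschitz, where $\int_QL_\delta^p\le K|Q|$ for every cell.

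**(H3)** $W\ge0$ on $\mathbb R$, $W(\pm1)=0$, and $W>0$ on $(-1,1)$.

**(H4)** Every step function $v$ satisfies $\sum_Q\big|\int_Q (W_\delta(x,v)-W(v))\,dx\big|\le K\delta$.

**(H5)** Either **(a)** there is $\gamma\in(0,1)$ such that $W_\delta(x,s)\ge-K\delta$ whenever $|s|\ge\gamma$, or **(b)** $\delta/\varepsilon^{3/2}\to0$.

As in [W], $u_\varepsilon\to u$ *in $d_M$* means $T_Mu_\varepsilon\to T_Mu$ in $L^1(\Omega)$. Put $c=\int_{-1}^1\sqrt{2W}$ and
$$
F_0(u)=\begin{cases}c\operatorname{Per}_\Omega(\{T_Mu=1\})&\text{if }T_Mu\in BV(\Omega;\{\pm1\}),\\ +\infty&\text{otherwise.}\end{cases}
$$

The three provisos are as follows.

**(Z)** $W$ has no extra wells: $\inf_{|s|\ge a}W(s)>0$ for every $a\in(1,M]$. This is vacuous if $M=1$.

**(D)** Every $u\in BV(\Omega;\{\pm1\})$ is an $L^1$ limit of functions $f_k\in H^1(\Omega)$ with $\int_\Omega|\nabla f_k|\to|Du|(\Omega)$.

**(B)** Let $S_\delta=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<2(R+\sqrt d)\delta\}$. Either $|S_\delta|=O(\delta)$, or $W_\delta$ is bounded below on $S_\delta\times[-1,1]$ uniformly in $\delta$.

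Conditions (Z) and (D) follow from the conclusion of the theorem (see the appendix), so assuming them loses nothing. A condition like (B) is used tacitly in [W, §3.1], where the cells near $\partial\Omega$ are estimated as though $W_\delta\ge-C\delta$ on them.

Every Lipschitz domain satisfies (B) and (D). For (D), approximate $u$ in the stated sense by $W^{1,1}$ functions, which is possible on any open set [AFP, Theorem 3.9]. Then use the density of $C^\infty(\overline\Omega)$ in $W^{1,1}(\Omega)$.

**Theorem 1.** *Assume (H1)–(H5) and $\delta/\varepsilon\to0$. Let $G_\varepsilon$ denote either $F_\varepsilon$ or $F_\varepsilon^{\rm hom}$.*

*(i) Assume (Z), and assume (B) unless (H5b) holds. If $E=\liminf G_\varepsilon(u_\varepsilon)<\infty$, then a subsequence of $u_\varepsilon$ converges in $d_M$ to some $v\in BV(\Omega;\{\pm1\})$ with $F_0(v)\le E$.*

*(ii) Assume (D). Every $u\in BV(\Omega;\{\pm1\})$ is the $L^1$ limit of functions $u_\varepsilon\in H^1(\Omega;[-1,1])$ with $\limsup G_\varepsilon(u_\varepsilon)\le F_0(u)$.*

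*In particular, under the assumptions of (i) and (ii), both $F_\varepsilon$ and $F^{\rm hom}_\varepsilon$ Γ-converge to $F_0$ with respect to $d_M$.*

We take $\varepsilon,\delta\le1$ throughout. By Hölder's inequality, $\int_QL_\delta$ and $\int_QL_\delta^2$ are at most $K|Q|$. Applying (H4) to constants $s,t\in[-M,M]$ gives
$$|W(s)-W(t)|\le K|s-t|+2K\delta/|\Omega| .$$
Letting $\delta\to0$ shows that $W$ is $K$-Lipschitz on $[-M,M]$. We put $\Lambda=L_\delta+K$, so that
$$
\int_Q\Lambda^2\le4K^2|Q|\qquad\text{for every cell }Q. \tag{1}
$$

## 3. Compactness and the lower bound

In this section $C$ is independent of $\varepsilon,\delta,\sigma$ and $u$. Let
$$m(x)=\max_{|s|\le1}\big(-W_\delta(x,s)\big)_+ .$$
Under (H5a), comparison with $s=\pm1$ gives $m\le K\delta+L_\delta\le\Lambda$.

**Lemma 2.** *Assume (H5a) and (B). For every $u\in H^1(\Omega;[-M,M])$ there is a step function $\bar u$ with*
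$$
\int_\Omega|u-\bar u|^2\le C\delta^2\int_\Omega|\nabla u|^2,
\qquad
\int_\Omega m\,|u-\bar u|^2\le C\delta^2\int_\Omega|\nabla u|^2+C\delta .
$$

If $W_\delta$ is uniformly bounded below, this is just (H1), with $\bar u$ the cell means. The following proof is needed only for potentials with unbounded negative part.

*Proof.* Assign to each cell $Q$ a ball $B\supset Q$ of radius $(R+\sqrt d)\delta$ centred in $\delta\mathbb Z^d$. On $Q$, set $\bar u=\langle u\rangle_B$ if $B\subset\Omega$, and $\bar u=\langle u\rangle_Q$ otherwise.

Suppose $B\subset\Omega$. The cells meeting $B$ have total measure at most $C\delta^d$, so $\|1+m\|_{L^p(B)}\le C\delta^{d/p}$. Since $p>d/2$, the Sobolev–Poincaré inequality holds with exponent $q=2p/(p-1)$. Hence
$$
\int_B(1+m)|u-\langle u\rangle_B|^2
\le\|1+m\|_{L^p(B)}\|u-\langle u\rangle_B\|_{L^q(B)}^2
\le C\delta^{d/p}\,\delta^{2-d/p}\int_B|\nabla u|^2 .
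$$
The cells assigned to one ball are disjoint, and the balls have bounded overlap. Summing over the balls gives both estimates on these cells.

The remaining cells lie in $S_\delta$, and (H1) gives the first estimate on them. By (B), either $m\le C$ there, or they have total measure $O(\delta)$. In the latter case (1) shows that the integral of $m|u-\bar u|^2\le4M^2\Lambda$ over them is $O(\delta)$. Either way the second estimate follows. ∎

**Proposition 3.** *Let $u\in H^1(\Omega;[-M,M])$. If (H5a) and (B) hold and $0<\sigma\le\sigma_0:=\min_{|s|\le\gamma}W(s)$, then*
$$
\int_\Omega W_\delta(x,u)\ \ge\ \int_\Omega (W(u)-\sigma)_+-\frac{C\delta^2}{\sigma}\int_\Omega|\nabla u|^2-C\delta . \tag{2}
$$
*Without (H5a) and (B), the inequality holds for every $\sigma>0$ with the extra term $-\sigma|\Omega|$ on the right.*

*Proof.* Put $h(x,s)=W_\delta(x,s)-(W(s)-\sigma)_+$, which is $\Lambda(x)$-Lipschitz in $s\in[-M,M]$. Let $\bar u$ be a step function and put $r=|u-\bar u|$. By Young's inequality,
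$$
h(x,u)\ge h(x,\bar u)-\Lambda r\ge h(x,\bar u)-\frac{\sigma\Lambda^2}{8K^2}-\frac{2K^2}\sigma r^2 .
$$
Integrate over a union of cells $A$. Using (H4), (1) and $W-(W-\sigma)_+=\min\{W,\sigma\}$, we obtain
$$
\int_Ah(x,u)\ \ge\ \int_A\Big(\min\{W(\bar u),\sigma\}-\frac\sigma2\Big)-\frac{2K^2}\sigma\int_Ar^2-K\delta . \tag{3}
$$
Taking $A=\Omega$ and $\bar u$ the cell means proves the last assertion, by (H1).

To prove (2), take $\bar u$ from Lemma 2 and $A=\{W(\bar u)\ge\sigma/2\}$. The first integral on the right of (3) is then nonnegative.

Outside $A$ we have $W(u)\le\sigma/2+Kr$. This has two consequences:

* $(W(u)-\sigma)_+\le(Kr-\sigma/2)_+\le K^2r^2/(2\sigma)$.
* If $|u|<\gamma$, then $W(u)\ge\sigma_0$, so $Kr\ge\sigma_0/2$ and $W_\delta(x,u)\ge-m\ge-Cmr^2$.

If instead $|u|\ge\gamma$, then $W_\delta(x,u)\ge-K\delta$. Thus
$$
h(x,u)\ge-K\delta-Cmr^2-\frac{K^2}{2\sigma}r^2\qquad\text{on }\Omega\setminus A .
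$$
Integrate this, add (3), and apply Lemma 2. ∎

**Proof of Theorem 1(i).** Pass to a subsequence along which $G_\varepsilon(u_\varepsilon)\to E$, and put $v_\varepsilon=T_Mu_\varepsilon$.

First let $G_\varepsilon=F_\varepsilon$. By (H2), $F_\varepsilon(u_\varepsilon)\ge F_\varepsilon(v_\varepsilon)$. Apply Proposition 3 with $\sigma=\delta/\sqrt\varepsilon$ if (H5b) holds, and with $\sigma=\delta/\varepsilon$ otherwise. For small $\varepsilon$ this gives
$$
F_\varepsilon(u_\varepsilon)\ \ge\ (1-\eta)\int_\Omega\Big(\frac\varepsilon2|\nabla v_\varepsilon|^2+\frac{(W(v_\varepsilon)-\sigma)_+}\varepsilon\Big)-\eta , \tag{4}
$$
where $\eta=C\delta/\varepsilon^{3/2}$ and $\eta=C\delta/\varepsilon$, respectively. In both cases $\sigma,\eta\to0$.

We finish with the argument of Modica and Mortola. Put $\Phi_\sigma(s)=\int_{-1}^s\sqrt{2(W-\sigma)_+}$. The integrand in (4) is at least $|\nabla\Phi_\sigma(v_\varepsilon)|$. Therefore
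$$
\limsup_{\varepsilon\to0}\int_\Omega|\nabla\Phi_\sigma(v_\varepsilon)|\le E,
\qquad
\int_\Omega W(v_\varepsilon)\le\sigma|\Omega|+O(\varepsilon)\to0 . \tag{5}
$$
For $G_\varepsilon=F^{\rm hom}_\varepsilon$, (5) holds directly with $\sigma=0$. Indeed, on $\{|u_\varepsilon|>M\}$ we have $\nabla v_\varepsilon=0$ and, by (Z), $W(v_\varepsilon)\le CW(u_\varepsilon)$.

The functions $\Phi_\sigma(v_\varepsilon)$ are bounded in $L^\infty$ and in $W^{1,1}$. By Rellich's theorem on balls, a subsequence converges almost everywhere. On $[-M,M]$ we have $\Phi_\sigma\to\Phi_0$ uniformly, and $\Phi_0$ is strictly increasing by (H3) and (Z). Hence $v_\varepsilon$ converges almost everywhere, and so in $L^1$, to some $v$.

By (5), $W(v)=0$, so $v\in\{\pm1\}$ almost everywhere. Thus $\Phi_\sigma(v_\varepsilon)\to c\,\mathbf 1_{\{v=1\}}$ in $L^1$. Lower semicontinuity of the total variation gives $c\operatorname{Per}_\Omega(\{v=1\})\le E$. ∎

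## 4. The upper bound

We place a transition layer at the level $t$ of a fixed function $f$ and average over $t$. Choosing a good level by averaging is familiar from coarea arguments; compare [ADG]. The regularized profile is the one in [M].

**Proof of Theorem 1(ii).** Put $P=\operatorname{Per}_\Omega(\{u=1\})$ and fix $\theta\in(0,1)$. By (D), choose $f\in H^1(\Omega)$ with
$$\|f-u\|_{L^1}\le\theta^2,\qquad\int_\Omega|\nabla f|\le2P+\theta .$$
Next choose a Lipschitz function $b\ge\theta/|\Omega|$ with
$$
\frac12\int_\Omega\Big(\frac{|\nabla f|^2}b+b\Big)\le2P+2\theta . \tag{6}
$$
To find it, let $0\le b_k\in C_c^\infty(\Omega)$ converge to $|\nabla f|$ in $L^1$ and almost everywhere. By dominated convergence, $b=b_k+\theta/|\Omega|$ satisfies (6) for large $k$. Constants may now depend on $\theta,f,b$.

Define $\psi(y)=\int_0^y(2W+\theta)^{-1/2}$ for $|y|\le1$. Let $\phi$ be its inverse, extended to $\mathbb R$ by the constants $\pm1$. Then $\phi$ is Lipschitz, $\phi'$ has compact support, and
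$$
W(\phi)\le\tfrac12(\phi')^2\ \text{ a.e.},\qquad\int_{\mathbb R}(\phi')^2=c_\theta:=\int_{-1}^1\sqrt{2W+\theta}.
$$
For $t\in\mathbb R$ set
$$
u_t=\phi(z)\in H^1(\Omega;[-1,1]),\qquad z=\frac{f-t}{\varepsilon b}.
$$

*The homogeneous energy.* We have $\varepsilon b\nabla z=\nabla f-\varepsilon z\nabla b$, and $|z|\le C$ wherever $\phi'(z)\neq0$. Hence
$$
\frac\varepsilon2|\nabla u_t|^2+\frac{W(u_t)}\varepsilon\le\frac{\phi'(z)^2}{2\varepsilon}\Big(\frac{(|\nabla f|+C\varepsilon)^2}{b^2}+1\Big).
$$
Integrate first in $t$, using $|dt|=\varepsilon b\,|dz|$, and then in $x$. By (6),
$$
\int_{\mathbb R}F^{\rm hom}_\varepsilon(u_t)\,dt\le2c_\theta(P+\theta)+C\varepsilon . \tag{7}
$$

*The oscillating part.* Let $\bar f,\bar b$ be the cell means of $f,b$. Then $w_t=\phi\big((\bar f-t)/(\varepsilon\bar b)\big)$ is a step function, so (H4) gives
$$
\varepsilon\,|F_\varepsilon(u_t)-F^{\rm hom}_\varepsilon(u_t)|\le K\delta+\int_\Omega\Lambda|u_t-w_t| .
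$$
For $|y|<1$, we have $u_t>y$ exactly when $t<f-\varepsilon b\psi(y)$, and similarly for $w_t$. By the layer-cake formula, at almost every $x$,
$$
\int_{\mathbb R}|u_t-w_t|\,dt=\int_{-1}^1\big|f-\bar f-\varepsilon(b-\bar b)\psi(y)\big|\,dy\le2|f-\bar f|+C|b-\bar b| .
$$
By (H1), the right side has $L^2(\Omega)$ norm at most $C\delta$. The Cauchy–Schwarz inequality and (1) now give
$$
\int_{-1}^1|F_\varepsilon(u_t)-F^{\rm hom}_\varepsilon(u_t)|\,dt\le C\delta/\varepsilon . \tag{8}
$$

*Choice of the level.* Since $F^{\rm hom}_\varepsilon\ge0$, (7) and (8) provide $t_\varepsilon\in[-1+\theta,1-\theta]$ with
$$
G_\varepsilon(u_{t_\varepsilon})\le\frac{c_\theta(P+\theta)}{1-\theta}+C\Big(\varepsilon+\frac\delta\varepsilon\Big).
$$
For small $\varepsilon$ we have $u_{t_\varepsilon}=u$ wherever $|f-u|\le\theta/2$. The remaining set has measure at most $2\theta$, so $\|u_{t_\varepsilon}-u\|_{L^1}\le4\theta$. Since $c_\theta\to c$ as $\theta\to0$, a diagonal choice of $\theta$ finishes the proof. ∎

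This completes the proof of Theorem 1. Nothing below is needed for it.

**Remark 4 (extra wells).** Without (Z), part (i) holds with $d_1$ in place of $d_M$. Replace $v_\varepsilon$ by $T_1u_\varepsilon$, which does not increase the integral in (4), and argue on $[-1,1]$.

**Remark 5 (continuous potentials).** The brevity of Proposition 3, compared with [CFG, CP], does not come from the Lipschitz hypothesis. Let $\widetilde W(y,s)\ge0$ be bounded, measurable and periodic in $y$, and continuous in $s$ for $|s|\le M$. Let $W$ be its mean over a period, and put
$$
\omega_\lambda(y)=\sup_{|s|,|t|\le M}\Big(|\widetilde W(y,s)-\widetilde W(y,t)|+|W(s)-W(t)|-\lambda|s-t|^2\Big).
$$
By dominated convergence, $\omega_\lambda$ has mean at most $\sigma/2$ for some $\lambda=\lambda(\sigma)$. On each period cube $Q$ of side $\delta$ we then have
$$
\int_Q\widetilde W(x/\delta,u)\ge\int_Q(W(u)-\sigma)_+-\lambda\int_Q|u-\langle u\rangle_Q|^2\qquad\text{whenever }|u|\le M.
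$$
If $W(\langle u\rangle_Q)\ge\sigma/2$, this follows as in (3), with $\omega_\lambda+\lambda r^2$ in place of $\Lambda r$. Otherwise $W(u)\le\sigma+\lambda r^2$, and the right side is nonpositive.

## Appendix. The provisos cannot be omitted

The three counterexamples below satisfy all hypotheses of [W, §2.1].

**(Z) is necessary.** If (Z) fails, there are $s_k$ with $W(s_k)\to0$ and $T_Ms_k\to s_*$, where $|s_*|>1$. Suitable constants $u_\varepsilon=s_{k(\varepsilon)}$ then converge to $s_*$ in $d_M$ and satisfy $F_\varepsilon^{\rm hom}(u_\varepsilon)\to0$. But $F_0(s_*)=\infty$. An example is $W_\delta=W=(1-s^2)_+$ with $M=2$ on a cube.

**(D) is necessary.** Let $u_\varepsilon$ be a recovery sequence for $F_\varepsilon^{\rm hom}$ at $u\in BV(\Omega;\{\pm1\})$. The functions $f_\varepsilon=\frac2c\Phi_0(T_1u_\varepsilon)-1$ lie in $H^1(\Omega)$ and converge to $u$ in $L^1$. They satisfy
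$$\int_\Omega|\nabla f_\varepsilon|\le\frac2cF_\varepsilon^{\rm hom}(u_\varepsilon)\to|Du|(\Omega).$$
Together with lower semicontinuity, this gives (D).

**(D) can fail.** We use a removable set of positive length, of the kind studied in [AB, K]. Let
$$
U=\bigcup_{n\ge2}\ \bigcup_{0\le j<4^n}(j4^{-n},\,j4^{-n}+8^{-n}),\qquad\text{so that }|U|\le\tfrac12 .
$$
Let $\Omega$ be the rectangle $\Pi=(0,1)\times(-1,1)$ with $([0,1]\setminus U)\times\{0\}$ removed. Use dyadic squares as cells, and take $W_\delta=W=(1-s^2)^2$ and $M=1$.

For $f\in H^1(\Omega)$ put $w(x,y)=f(x,y)-f(x,-y)$ for $y>0$. The trace of $w$ on $\{y=0\}$ vanishes on $U$. It therefore vanishes on a fraction at least $2^{-n}$ of each dyadic interval $I$ of length $4^{-n}$. The trace and Poincaré inequalities on $S=I\times(0,4^{-n})$ give
$$\int_I|w-\langle w\rangle_S|^2\le C4^{-n}\int_S|\nabla w|^2 .$$
Restricting the left side to $I\cap U$ bounds $\langle w\rangle_S$, and we obtain $\int_Iw^2\le C2^{-n}\int_S|\nabla w|^2$. Summing over $I$ and letting $n\to\infty$ shows that the trace is zero. Hence $f\in H^1(\Pi)$.

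Now let $u=\operatorname{sign}y$. Any $f_k\in H^1(\Omega)$ converging to $u$ in $L^1$ satisfy
$$\liminf\int_\Omega|\nabla f_k|\ge|Du|(\Pi)=2,\qquad\text{whereas}\qquad|Du|(\Omega)=2|U|\le1 .$$

**(B) cannot be omitted.** For $n\ge2$ put $\delta_n=8^{-n}$, $\varepsilon_n=n\delta_n$ and $\tau_n=n^{-6}$. Divide $\Pi_n=(2^{-n},2^{1-n})^2$ into $16^n$ squares of side $\delta_n$. From each square, rescaled to $(0,1)^2$, remove the two slits $[\frac12,\frac34]\times\{\frac12,\frac12+\tau_n\}$. Call the rectangle between them a *channel*. Let $\Omega$ be $(-1,1)\times(0,1)$ with all these slits removed. It is open, because the slits accumulate only at the origin.

A rectangle with countably many horizontal slits, all in its right half, satisfies Poincaré's inequality with constant $C\operatorname{diam}^2$. To see this, use the inequality on the left half and integrate along horizontal lines.

Given $\delta$, take $\Omega\cap(-2^{-N},2^{-N})^2$ as one cell, where $2^{-N}\le\delta$. Only finitely many slits remain, so the rest of $\Omega$ can be cut into small rectangles without slits. For $\delta=\delta_n$, keep the slit squares of $\Pi_n$ as cells instead of cutting them. This gives (H1).

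Take $M=1$, $p=2$, $W=(1-s^2)^2$ and
$$W_\delta(x,s)=W(s)+a_\delta(x)\big(\tfrac12-|s|\big)_+ .$$
Here $a_{\delta_n}$ equals $-n^3$ on the channels of $\Pi_n$, equals $n^3$ on their translates by $(-\delta_n/2,0)$, and vanishes elsewhere. For other $\delta$ put $a_\delta=0$. On each cell, $a_\delta$ has mean zero and mean square at most $\frac12$. Thus (H2)–(H4) and (H5a) hold.

Let $u_n=|8x_1-5|$ in the channels of $\Pi_n$, in the rescaled coordinates, and let $u_n=1$ elsewhere. Then $u_n\in H^1(\Omega)$ and $u_n\to1$ in $L^1$. In each channel, the gradient term contributes $8\varepsilon_n\tau_n$, the term $W$ at most $\varepsilon_n\tau_n$, and the term with $a_{\delta_n}$ exactly $-n\varepsilon_n\tau_n/32$. Therefore
$$
F_{\varepsilon_n}(u_n)\le2^nn^{-5}\Big(9-\frac n{32}\Big)\longrightarrow-\infty ,
$$
although $\delta_n/\varepsilon_n\to0$. So the lower bound fails.
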